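\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniformly convex spaces without RUC or RUD sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B09, 46B15, 46B70}
\keywords{Random unconditional convergence, block sequence, complex interpolation.}

\begin{abstract}
We construct a uniformly convex Banach space no quotient of which contains a sequence of random unconditional convergence (RUC) or divergence (RUD). We also construct uniformly convex spaces without unconditional basic sequences in which all block sequences are $(1+\delta)$-RUC, or all are $(1+\delta)$-RUD. This solves two problems of Lopez-Abad and Tradacete.
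\end{abstract}
\maketitle

\section{Introduction}

Let $(\ep_n)$ be independent random signs, each uniformly distributed. A sequence $(x_n)$ of non-zero vectors in a Banach space is of \emph{random unconditional convergence} with constant $D$, or $D$-RUC, if
\begin{equation}\label{ruc}
\E\Big\|\sum_n\ep_na_nx_n\Big\|\le D\Big\|\sum_na_nx_n\Big\|
\end{equation}
for all finitely supported scalar sequences $(a_n)$. It is of \emph{random unconditional divergence}, or $D$-RUD, if instead
\begin{equation}\label{rud}
\Big\|\sum_na_nx_n\Big\|\le D\,\E\Big\|\sum_n\ep_na_nx_n\Big\|.
\end{equation}
The first notion is due to P. Billard, S. Kwapie\'n, A. Pe\l czy\'nski and Ch. Samuel \cite{BKPS}, and the second to J. Lopez-Abad and P. Tradacete \cite{LAT}. Together the two inequalities amount to unconditionality. Each one alone is much weaker: $C[0,1]$ has a RUC basis and $L_1[0,1]$ has a RUD basis (see \cite{LAT}). Later work has dealt with concrete systems, such as Dirichlet series \cite{CMST} and Rademacher chaos \cite{AL}.

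W. T. Gowers and B. Maurey \cite{GM} constructed a space with no unconditional basic sequence, and V. Ferenczi \cite{F1} a uniformly convex one. Lopez-Abad and Tradacete asked whether one half of unconditionality can always be saved, that is, whether every infinite-dimensional Banach space contains a RUC or a RUD basic sequence \cite[Problem 2]{LAT}. They showed that the weakly null sequence of B. Maurey and H. P. Rosenthal \cite{MR} has no RUD subsequence. As far as we know, no space was known to lack either kind of sequence.

We answer the question in the negative (Theorem \ref{main}): \emph{for every $1<p<2$ there is a $p$-uniformly smooth and $p'$-uniformly convex space $X$ with a basis such that neither $X$ nor any of its quotients contains a RUC or a RUD sequence.} Here $1/p+1/p'=1$. The range of $p$ is the largest possible, since for $p=2$ the space would be isomorphic to a Hilbert space \cite{Kw}.

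The properties RUC and RUD pass to subsequences, but not to block sequences. The version of James' theorem in \cite{LAT} therefore assumes that all block sequences of a basis are RUC, or that all are RUD. Problem 1 of that paper asks whether such a basis is unconditional, or at least has an unconditional block sequence. The Haar basis of $L_1$ is shown there to be a conditional basis whose block sequences are all RUD, but it does have unconditional block sequences. We show that the answer is negative in all cases (Theorem \ref{blocks}): \emph{for every $\delta>0$ there is a uniformly convex and uniformly smooth space $Y$ with a basis such that all block sequences in $Y$ are $(1+\delta)$-RUC, all block sequences in $Y^*$ are $(1+\delta)$-RUD, and neither $Y$ nor $Y^*$ contains an unconditional basic sequence.} One cannot take $\delta=0$, because $1$-RUC and $1$-RUD sequences are unconditional \cite{LAT}.

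Both spaces come from one construction, which owes much to earlier ones. We use the coding of \cite{MR}, the rapidly increasing averages of Th. Schlumprecht \cite{S} and of \cite{GM}, and weights as in S. A. Argyros and I. Deliyanni \cite{AD}. Obtaining uniform convexity by interpolating a family of Gowers--Maurey norms is Ferenczi's idea \cite{F1}, and he also treated quotients of such spaces in \cite{F2}. We add two ingredients. First, the objects being coded are seminorms rather than functionals. This lets us make one choice of signs much larger than a typical one, or much smaller, as we please. Second, the upper estimates are inequalities between seminorms that behave well under random changes of sign. They can therefore be averaged, and they survive when \eqref{ruc} is imposed on all block sequences.

Section \ref{s2} contains two facts about block sequences. The spaces are defined in Section \ref{s3}, the random vectors we need are built in Section \ref{s4}, and the theorems are proved in Section \ref{s5}. Unexplained terminology is that of \cite{LT}.

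\section{RUC and RUD block sequences}\label{s2}

Let $c_{00}$ be the space of finitely supported complex sequences, with unit vectors $(e_n)$. For $A\subset\N$, let $\CC^A$ consist of the vectors in $c_{00}$ supported in $A$, and let $Ax$ be the restriction of $x$ to $A$. We write $A<B$ if $\max A<\min B$, and likewise for the supports of vectors. A seminorm is \emph{bimonotone} if restriction to an interval does not increase it. For $f,x\in c_{00}$ put $f(x)=\sum_n f_nx_n$ and $f\cdot x=(f_nx_n)_n$. Given a partition $\mathcal P=(P_l)$ of $\N$ into intervals, put
$$T_\ep x=\sum_l\ep_lP_lx.$$
The letter $C$ denotes absolute constants, which may change from line to line. We use Kahane's inequality in the form $(\E\|\sum\ep_nx_n\|^2)^{1/2}\le\sqrt2\,\E\|\sum\ep_nx_n\|$ \cite{LO}.

For a single basis, the following duality is proved in \cite{LAT} with constant $2D$.

\begin{proposition}\label{dual}
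The biorthogonal functionals of a $D$-RUC basis are $D$-RUD. If every block sequence of a basis is $D$-RUC, then every block sequence of its biorthogonal functionals is $D$-RUD.
\end{proposition}

\begin{proof}
Define $T_\ep$ with respect to the basis and to its biorthogonal functionals, using the partition into singletons for the first assertion and an arbitrary partition into intervals for the second. If $f$ and $x$ are finitely supported, then $f(x)=(T_\ep f)(T_\ep x)$ for every $\ep$. Hence
\[
|f(x)|\le\big(\E\big[\|T_\ep f\|^{1/2}\|T_\ep x\|^{1/2}\big]\big)^2\le\E\|T_\ep f\|\,\E\|T_\ep x\|\le D\|x\|\,\E\|T_\ep f\|.\qedhere
\]
\end{proof}

Consider the variation norm
$$V(u)=\sup\Big\{\Big(\sum_h\Big|\sum_{n\in E_h}u_n\Big|^{3/2}\Big)^{2/3}:\ E_1<E_2<\cdots\text{ intervals}\Big\}.$$
By a theorem of G. Pisier and Q. Xu \cite{PX} on orthonormal series, extending work of J. Bretagnolle, all finite scalar sequences $(s_l)$ satisfy
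\begin{equation}\label{px}
\Big(\E\, V\Big(\sum_l\ep_ls_le_l\Big)^2\Big)^{1/2}\le C\Big(\sum_l|s_l|^{3/2}\Big)^{2/3}.
\end{equation}

\begin{lemma}\label{var}
There is an absolute constant $K\ge1$ such that, for $u_1<\dots<u_d$ in $c_{00}$,
$$\Big(\E\, V\Big(\sum_l\ep_lu_l\Big)^2\Big)^{1/2}\le K\Big(\sum_lV(u_l)^{3/2}\Big)^{2/3}\le K\,V\Big(\sum_lu_l\Big).$$
\end{lemma}

\begin{proof}
Let $s_l$ be the sum of the coordinates of $u_l$, so that $|s_l|\le V(u_l)$. An interval splits at most two of the $u_l$. Therefore
$$V\Big(\sum_l\ep_lu_l\Big)\le V\Big(\sum_l\ep_ls_le_l\Big)+2\Big(\sum_lV(u_l)^{3/2}\Big)^{2/3},$$
and \eqref{px} gives the first inequality. For the second, concatenate families of intervals that compute the numbers $V(u_l)$.
\end{proof}

\begin{example}
In the completion of $(c_{00},V)$, which is a James space, every block sequence of $(e_n)$ is $K$-RUC. The basis is conditional, since $V(\sum_{n\le d}e_n)=d$ and $V(\sum_{n\le d}(-1)^ne_n)=d^{2/3}$.
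\end{example}

From now on we fix $\vartheta\in\{0,1/K\}$. The first value will give $X$ and the second $Y$.

\begin{definition}
A seminorm $\Psi$ on $\CC^A$ is \emph{stable} if $\vartheta\,(\E\,\Psi(T_\ep x)^2)^{1/2}\le\Psi(x)$ for every $x\in\CC^A$ and every partition of $\N$ into intervals.
\end{definition}

If $\vartheta=0$, every seminorm is stable. In general, stability is preserved by positive multiples, sums, $\ell_2$-sums and composition with restrictions. The norm $\|\cdot\|_{\ell_\infty}$ is stable, and by Lemma \ref{var} so is $x\mapsto V(f\cdot x)$ for every $f$.

\section{Construction of the spaces}\label{s3}

\subsection{Definition and basic properties}

Fix $1<p<2$ and put $\gamma=2/p-1$, so that
$$\frac1p=\gamma+\frac{1-\gamma}2,\qquad\frac1{p'}=\frac{1-\gamma}2.$$
Let $\Gamma$ be an arc of the unit circle of normalized measure $\gamma$. We write $\M$ for the mean over $t\in\Gamma$. Starting from $m_1=2$ and $n_0=1$, define
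$$L_j=(3n_{j-1})^{2m_j+2},\qquad n_j=(m_j^2L_j)^{2j},\qquad m_{j+1}=m_jn_j.$$
In particular $L_j\le m_j^{-2}\sqrt{n_j}$, $n_j\ge m_j^{4j}$ and $m_{j+1}\ge m_j^2$.

A \emph{gauge} on a finite interval $R$ is a family $\nu=(\nu_t)_{t\in\Gamma}$ of seminorms on $\CC^R$ such that $t\mapsto\nu_t(x)$ is bounded and Borel for each $x$. For two gauges put
$$\Delta_t(\mu,\nu)=\sup\{|\mu_t(x)-\nu_t(x)|:\ \|x\|_{\ell_\infty}\le1\}.$$
Gauges may be regarded as elements of the separable space $L_1(\Gamma;C(B))$, where $B$ is the unit ball of $\ell_\infty(R)$. So we can fix a countable set $\mathcal D_R$ of gauges which is dense among all gauges on $R$ for the pseudometric $\M\Delta_t$. A \emph{label} is a pair $\lambda=(R,\nu)$ with $\nu\in\mathcal D_R$.

Fix an injection $\sigma$ which assigns an even integer greater than $j$ to each tuple $(j,\lambda_1,\dots,\lambda_i)$, where $j$ is odd, $i\ge0$ and the $\lambda$'s are labels. A \emph{$j$-chain} is a sequence of labels $\lambda_i=(R_i,\nu_i)$, $1\le i\le n_j$, with $R_1<\dots<R_{n_j}$. Its \emph{weights} are the numbers
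$$j_i=\sigma(j,\lambda_1,\dots,\lambda_{i-1}).$$
For seminorms $\pi,\nu$ on $\CC^R$, the largest seminorm below both of them is
$$(\pi\wedge\nu)(x)=\inf\{\pi(x')+\nu(x-x'):\ x'\in\CC^R\}.$$

Let $t\in\Gamma$, and let $\Theta$ be a bimonotone norm on $c_{00}$ lying between the $\ell_\infty$ and $\ell_1$ norms. For every $j$ put
$$\pi_j^\Theta(x)=\frac1{m_j}\sup\Big\{\sum_{l=1}^{n_j}\Theta(E_lx):\ E_1<\dots<E_{n_j}\text{ intervals}\Big\}.$$
For even $j$ let $\tau_j^\Theta=\pi_j^\Theta$. For odd $j$ let
\begin{equation}\label{odd}
\tau_j^\Theta(x)=\frac1{m_j}\sup\sum_{i=1}^{n_j}(\pi^\Theta_{j_i}\wedge\nu_{i,t})(ER_ix),
\end{equation}
where the supremum runs over all $j$-chains and all intervals $E$. Finally, put
$$\Theta^+(x)=\max\Big\{\|x\|_{\ell_\infty},\ \sup_j\tau_j^\Theta(x),\ \vartheta\sup_{\mathcal P}\big(\E\,\Theta(T_\ep x)^2\big)^{1/2}\Big\}.$$
This is again a bimonotone norm between the $\ell_\infty$ and $\ell_1$ norms, and it increases with $\Theta$. Hence the norms $\Theta_0=\|\cdot\|_{\ell_\infty}$, $\Theta_{h+1}=\Theta_h^+$ increase to a norm $\|\cdot\|_t$ of the same kind. We denote its dual norm by $\|\cdot\|_t^*$ and its associated seminorms by $\pi_{j,t}$ and $\tau_{j,t}$, or by $\pi_j$ and $\tau_j$ when $t$ is fixed. All the suprema and infima above can be taken over countable sets, so $t\mapsto\|x\|_t$ is Borel.

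\begin{proposition}\label{basic}
Let $t\in\Gamma$.
\begin{enumerate}
\item[(a)] The norm $\|\cdot\|_t$ is stable, and $\tau_j\le\min\{\pi_j,\|\cdot\|_t\}$ for every $j$.
\item[(b)] If a stable seminorm $\Psi$ on $\CC^A$ dominates $\|\cdot\|_{\ell_\infty}$ and every $\tau_j$, then it dominates $\|\cdot\|_t$ on $\CC^A$.
\item[(c)] $V(f\cdot x)\le C\|f\|_t^*\|x\|_t$ for all $f,x\in c_{00}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): On each finite-dimensional subspace we have $\Theta_h\ge(1-o(1))\|\cdot\|_t$. Fix the partition, intervals or chain in the definition of $\Theta_h^+$ and let $h\to\infty$. This gives stability and $\tau_j\le\|\cdot\|_t$. Weights are even, so the $i$-th term of \eqref{odd} is then at most $\|ER_ix\|_t$. Thus $\tau_j\le\pi_j$.

(b): Since $\tau_j^{\Theta_h}\le\tau_j$, induction on $h$ gives $\Theta_h\le\Psi$ on $\CC^A$.

(c): Iterating $\pi_2\le\|\cdot\|_t$, we get $\sum_l\|E_lx\|_t\le m_2^h\|x\|_t$ for any $n_2^h$ successive intervals. As $n_2\ge m_2^4$, the sum over any $d$ successive intervals is at most $m_2d^{1/4}\|x\|_t$. So, for any successive intervals, the $d$-th largest of the numbers $\|E_lx\|_t$ is at most $m_2d^{-3/4}\|x\|_t$. It follows that $(\sum_l\|E_lx\|_t^{3/2})^{2/3}\le C\|x\|_t$, which implies (c).
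\end{proof}

\subsection{Upper estimates}

In this subsection $t\in\Gamma$ is fixed. The first lemma says that, for a sum of $n_j$ blocks, only the indices $k\ge j$ matter.

\begin{lemma}\label{small}
Let $j\ge2$, let $A_1<\dots<A_{n_j}$ be finite sets with union $A$, and let $\alpha_i$ be a stable seminorm on $\CC^{A_i}$. For $x\in\CC^A$ put
$$\alpha(x)=\sum_i\alpha_i(A_ix),\qquad b(x)=\Big(\sum_i\|A_ix\|_t^2\Big)^{1/2}.$$
Suppose that $\tau_k\le\alpha+3b$ on $\CC^A$ for all $k\ge j$. Then, for $x\in\CC^A$,
$$\max\Big\{\|x\|_t,\ \max_{k<j}m_k\tau_k(x)\Big\}\le\alpha(x)+2m_j^{-2}\sqrt{n_j}\,b(x).$$
\end{lemma}

\begin{proof}
Put $S(x)=\sum_i\|A_ix\|_t$ and $B=3n_{j-1}$. The seminorms
$$\Psi_h=\alpha+2^{-h}S+B^{h+1}b$$
are stable and dominate $\|\cdot\|_{\ell_\infty}$. We show by induction that $\|\cdot\|_t\le\Psi_h$ on $\CC^A$. For $h=0$ this is the triangle inequality. Assume it for $h$, and let $k<j$. Given intervals $E_1<\dots<E_{n_k}$, let $E_l'$ be the union of the sets $A_i$ contained in $E_l$. Then
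$$\|E_lx\|_t\le\|E_l'x\|_t+2b(x)\le\Psi_h(E_l'x)+2b(x).$$
Summing over $l$ and using $n_k(B^{h+1}+2)\le B^{h+2}$, we obtain
\begin{equation}\label{step}
m_k\tau_k\le m_k\pi_k\le\alpha+2^{-h}S+B^{h+2}b.
\end{equation}
Since $m_k\ge2$, this gives $\tau_k\le\Psi_{h+1}$. The same holds for $k\ge j$ by hypothesis, and Proposition \ref{basic}(b) completes the induction.

Now take $h=2m_j$. We have $2^{-h}S\le m_j^{-2}\sqrt{n_j}\,b$ and $B^{h+2}=L_j\le m_j^{-2}\sqrt{n_j}$. So $\|\cdot\|_t\le\Psi_h$ and \eqref{step} give the result.
\end{proof}

The next definition records the supports of a rapidly increasing sequence of averages.

\begin{definition}
Let $j$ be even. A \emph{$j$-frame} is a family of finite intervals $I_{l,s}$, $1\le l\le n_j$, $1\le s\le N_l$, successive in the lexicographic order, for which there are positive integers $k_1<\dots<k_{n_j+1}$ with
$$N_l=4n_{k_l}^2,\qquad m_{k_{l+1}}\ge m_j^2\,\#A_l,\qquad\text{where }A_l=\bigcup_sI_{l,s}.$$
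Its \emph{support} is $A=\bigcup_lA_l$. Its \emph{seminorm} is the stable seminorm
$$c_t(x)=\frac4{m_j}\Big(\sum_{l,s}n_jN_l\|I_{l,s}x\|_t^2\Big)^{1/2},\qquad x\in\CC^A.$$
\end{definition}

\begin{lemma}\label{frame}
For a $j$-frame and $x\in\CC^A$ we have $\|x\|_t\le c_t(x)$, and $\tau_k(x)\le c_t(x)/m_{\min\{j,k\}}$ for every $k\ne j$.
\end{lemma}

\begin{proof}
Put $\psi_l(x)=2\sqrt{N_l}\,(\sum_s\|I_{l,s}x\|_t^2)^{1/2}$. This seminorm is stable, and $\psi_l(x)\ge\|A_lx\|_t$. With $b$ as in Lemma \ref{small},
\begin{equation}\label{psi}
\sum_l\psi_l\le\frac{m_j}2\,c_t,\qquad b\le\Big(\sum_l\psi_l^2\Big)^{1/2}=\frac{m_j}{2\sqrt{n_j}}\,c_t\le\frac{c_t}{2m_j}.
\end{equation}
If $k\le k_l$, then, because an interval splits at most two of the $I_{l,s}$,
$$m_k\pi_k(A_lx)\le\sum_s\|I_{l,s}x\|_t+2n_k\max_s\|I_{l,s}x\|_t\le\psi_l(x).$$
If $k>k_{l+1}$, then $\pi_k(A_lx)\le\|A_lx\|_{\ell_1}/m_k\le\psi_l(x)/m_j^2$. For a given $k$, at most one $l$ falls under neither case, and for it $\tau_k(A_lx)\le b(x)$. Hence
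$$\tau_k\le\max\{m_k^{-1},m_j^{-2}\}\sum_l\psi_l+b.$$
For $k>j$ this and \eqref{psi} give $\tau_k\le c_t/m_j$. It also shows that Lemma \ref{small} applies with $\alpha_l=\psi_l/m_j$. By \eqref{psi}, the resulting bound is at most $c_t/2+c_t/m_j\le c_t$, which gives the other assertions.
\end{proof}

\begin{lemma}\label{chain}
Let $j\ge3$ be odd, and let $\lambda_i=(R_i,\nu_i)$ form a $j$-chain with weights $j_i$. For each $i$, let $A_i\subset R_i$ be the support of a $j_i$-frame with seminorm $c_{i,t}$, and let $\rho_i\ge\nu_{i,t}$ be a stable seminorm on $\CC^{R_i}$. If $x=\sum_ix_i$ with $x_i\in\CC^{A_i}$, then
$$\|x\|_t\le\frac1{m_j}\sum_i\rho_i(x_i)+\frac{3\sqrt{n_j}}{m_j^2}\Big(\sum_ic_{i,t}(x_i)^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Since $\|x_i\|_t\le c_{i,t}(x_i)$, it suffices to check the hypothesis of Lemma \ref{small} with $\alpha_i=\rho_i/m_j+c_{i,t}/m_j^2$. By Lemma \ref{frame},
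\begin{equation}\label{off}
\tau_k(x_i)\le c_{i,t}(x_i)/m_{j+1}\qquad(k>j,\ k\ne j_i).
\end{equation}
The weights $j_i$ are distinct, so $\tau_k\le\alpha+b$ for $k>j$.

For $k=j$, take an interval $E$ and a $j$-chain $\lambda_h'=(R_h',\nu_h')$ with weights $j_h'$, and consider the corresponding sum in \eqref{odd}. Let $i_0$ be the first index with $\lambda'_{i_0}\ne\lambda_{i_0}$, or $n_j+1$ if there is none.

If $h<i_0$, then $ER_h'x=Ex_h$. This vector is $0$ or $x_h$, except for at most two values of $h$. So these terms contribute at most $\sum_i\rho_i(x_i)+2b(x)$.

If $h\ge i_0$, the $h$-th term is at most $\pi_{j_h'}(x)\le\sum_i\tau_{j_h'}(x_i)$. As $\sigma$ is injective, $j_h'=j_i$ is possible only for $h=i=i_0$. By \eqref{off}, these terms contribute at most
$$b(x)+\frac{n_j}{m_{j+1}}\sum_ic_{i,t}(x_i)=b(x)+\frac1{m_j}\sum_ic_{i,t}(x_i).$$
Adding and dividing by $m_j$, we get $\tau_j\le\alpha+3b$.
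\end{proof}

\subsection{Interpolation}

For $t$ on the unit circle outside $\Gamma$, let $\|\cdot\|_t$ be the $\ell_2$ norm. For a finite set $A$, let $H^\infty(A)$ be the space of bounded analytic $\CC^A$-valued functions on the unit disc. We use bounded Borel representatives of their boundary values, and statements about these are meant almost everywhere. For a finite interval $I$ and $x\in\CC^I$, define
$$\|x\|=\inf\Big\{\esssup_t\|F(t)\|_t:\ F\in H^\infty(I),\ F(0)=x\Big\}.$$
We use the finite-dimensional interpolation theory of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW} (see also \cite{P}). For a measurable family of uniformly equivalent norms, it says that this formula defines a norm, that $\log\|F(0)\|\le\int\log\|F(t)\|_t\,dt$ with $dt$ the normalized measure, and that the dual norm $\|\cdot\|_*$ is given by the same formula applied to the norms $\|\cdot\|_t^*$.

By bimonotonicity, neither norm depends on $I$, and both are bimonotone. Let $X_{p,\vartheta}$ be the completion of $(c_{00},\|\cdot\|)$. Then $(e_n)$ is a basis of $X_{p,\vartheta}$. The next two facts hold for $\|\cdot\|$, and also for $\|\cdot\|_*$ with $\|\cdot\|_t^*$ in place of $\|\cdot\|_t$.
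\begin{enumerate}
\item[(I1)] $\|F(0)\|\le(\M\|F(t)\|_t)^\gamma\,(\esssup_{t\notin\Gamma}\|F(t)\|_{\ell_2})^{1-\gamma}$.
\item[(I2)] If $x\in\CC^I$ and $\|x\|<a^\gamma b^{1-\gamma}$, then $x$ has an \emph{$(a,b)$-lift}. This means a function $F\in H^\infty(I)$ with $F(0)=x$, $\|F(t)\|_t\le a$ on $\Gamma$, and $\|F(t)\|_{\ell_2}\le b$ off $\Gamma$.
\end{enumerate}
The first follows from Jensen's inequality. The second follows on multiplying by an outer function whose modulus is constant on $\Gamma$ and on its complement.

\begin{proposition}\label{space}
The space $X_{p,\vartheta}$ has the following properties.
\begin{enumerate}
\item[(a)] It satisfies Clarkson's inequality
$$\big(\|x+y\|^{p'}+\|x-y\|^{p'}\big)^{1/p'}\le2^{1/p'}\big(\|x\|^p+\|y\|^p\big)^{1/p}.$$
Hence it is $p$-uniformly smooth, $p'$-uniformly convex, reflexive and of type $p$.
\item[(b)] If $j$ is even, $d\le n_j$ and $g_1<\dots<g_d$, then $\|\sum_lg_l\|_*\le m_j^\gamma d^{1/p'}\max_l\|g_l\|_*$.
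\item[(c)] If $\vartheta=1/K$, then every block sequence of $(e_n)$ is $K^\gamma$-RUC.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): Let $x_1,x_2,f_1,f_2\in c_{00}$ satisfy $\|x_i\|^p<a_i$ and $\|f_i\|_*^p<b_i$, where $a_1+a_2=b_1+b_2=1$. Take $(a_i,\sqrt{a_i})$-lifts $F_i$ of $x_i$ and $(b_i,\sqrt{b_i})$-lifts $G_i$ of $f_i$. The scalar analytic function $G_1(F_1+F_2)+G_2(F_1-F_2)$ is bounded by $1$ on $\Gamma$ and by $\sqrt2$ off $\Gamma$. So its modulus at $0$ is at most $2^{1/p'}$, and the inequality follows by duality.

(b): If $\|g_l\|_*<1$ for all $l$, take $(1,1)$-lifts with successive supports. Since $\pi_{j,t}\le\|\cdot\|_t$, their sum is an $(m_j,\sqrt d)$-lift. Apply (I1).

(c): Let $\|x\|<1$ and let $F$ be a $(1,1)$-lift of $x$. By (I1) and the stability of $\|\cdot\|_t$,
\[
\E\|T_\ep x\|\le\big(\M\,\E\|T_\ep F(t)\|_t\big)^\gamma\le K^\gamma.\qedhere
\]
\end{proof}

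\section{Rademacher averages in quotients}\label{s4}

In order to treat both scalar fields at once, we now regard $X_{p,\vartheta}$ as a real space, with duality $\langle f,x\rangle=\operatorname{Re}f(x)$. Let $W$ be a closed real subspace and let $Q:X_{p,\vartheta}\to Z=X_{p,\vartheta}/W$ be the quotient map. We identify $Z^*$ with $W^\perp$. Fix a normalized basic sequence $(z_n)$ in $Z$. A \emph{block} is a non-zero finite sum $z=\sum a_nz_n$ with real coefficients, and we write $z^\ep=\sum\ep_na_nz_n$.

\begin{lemma}\label{local}
After passing to a subsequence of $(z_n)$, there is a partition $J_1<J_2<\cdots$ of $\N$ into finite intervals with the following property. For $a\le a'$ and every block $z$ of $z_a,\dots,z_{a'}$, there are $v,g\in\CC^{J_a\cup\dots\cup J_{a'}}$ and $\phi\in W^\perp$ such that
\begin{gather*}
\|v\|<3\|z\|,\qquad\|Qv-z\|<2^{-a}\|z\|,\\
\|g\|_*<3,\qquad\|\phi\|_*<3,\qquad\|g-\phi\|_*<2^{-a},\qquad\langle\phi,z\rangle=\|z\|.
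\end{gather*}
\end{lemma}

\begin{proof}
Fix $a$ and $M$. We claim that every normalized block starting sufficiently far out admits such $v,g,\phi$, with $v,g\in c_{00}$ supported beyond $M$. Otherwise there is a sequence $(u_k)$ of counterexamples whose supports tend to infinity. It is weakly null, by reflexivity. Choose $v_k$ and $\phi_k\in W^\perp$ of norm one with $Qv_k=u_k$ and $\langle\phi_k,u_k\rangle=1$. We may assume that they converge weakly to $v_\infty\in W$ and $\phi_\infty\in W^\perp$. The sequences
$$v_k-v_\infty\qquad\text{and}\qquad\frac{\phi_k-\phi_\infty}{1-\langle\phi_\infty,u_k\rangle}$$
satisfy the same two equations, are weakly null, and have norms at most $2+o(1)$. As $(e_n)$ is shrinking, both are at distance $o(1)$ from the finitely supported vectors beyond $M$. This contradiction proves the claim.

The inequalities are strict, so $v$, $g$ and a multiple of $\phi$ also serve for all blocks close to $z$. Thus on a compact set of such blocks the supports of $v$ and $g$ can be bounded uniformly. Now start with $M_1=0$. Given $M_a$, choose the $a$-th term of the subsequence by the claim for $a$ and $M_a$. Then choose $M_{a+1}>M_a$ bounding the supports needed for the unit spheres of $[z_i,\dots,z_a]$, $i\le a$. Put $J_a=(M_a,M_{a+1}]$.
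\end{proof}

We pass to this subsequence. If $v$ is associated with a block $z$, and $g,\phi$ with a possibly different block, both within $(z_n)_{n\ge a}$, then
\begin{equation}\label{pair}
|\langle g,v\rangle-\langle\phi,z\rangle|\le6\cdot2^{-a}\|z\|.
\end{equation}
The next lemma applies the blocking argument of R. C. James \cite{J} to Rademacher averages.

\begin{lemma}\label{james}
For all $N\ge2$ and $a$ there are blocks $w_1<\dots<w_N$ of $(z_n)_{n\ge a}$ with $\E\|w_s^\ep\|\le1$ for each $s$ and $\E\|\sum_sw_s^\ep\|\ge\frac12N^{1/p}$.
\end{lemma}

\begin{proof}
Take an even $j\ge\log_2N$ and the least $h$ with $2^h>4m_j$. Then $d=N^h\le(8m_j)^{\log_2N}\le n_j$. If the lemma fails, then by homogeneity and $h$ iterations, the block $z=z_{r+1}+\dots+z_{r+d}$ satisfies $\E\|z^\ep\|\le2^{-h}d^{1/p}$ for every $r\ge a$.

Let $v_n,g_n\in\CC^{J_n}$ and $\phi_n$ be associated with $z_n$, and put $\phi=\sum_{n=r+1}^{r+d}\ep_n\phi_n$. As $r\to\infty$, \eqref{pair} gives $\langle\phi,z^\ep\rangle=d+o(1)$, and Proposition \ref{space}(b) gives $\|\phi\|_*\le3m_jd^{1/p'}+o(1)$. Both estimates are uniform in $\ep$. So $\|z^\ep\|\ge d^{1/p}/(4m_j)$ for large $r$, a contradiction.
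\end{proof}

We now construct a block $y$ together with a functional that is large on $y^\ep$, for each choice of signs. The essential point is (e): the vector for one choice of signs and the functional for a random one are almost orthogonal, and vice versa. We write $\one=(1,1,\dots)$.

\begin{proposition}\label{random}
Let $j$ be even, $M\in\N$ and $\delta>0$. There are a block $y$ of $(z_n)_{n>M}$, a finite interval $R$ beyond $M$, a $j$-frame with support $A\subset R$ and seminorms $c_t$, and
$$F^\ep\in H^\infty(A),\qquad G^\ep\in H^\infty(R),\qquad\xi(\ep)>0,$$
depending on finitely many signs, with the following properties.
\begin{enumerate}
\item[(a)] $c_t(F^\ep(t))\le\xi(\ep)$ on $\Gamma$ and $\|F^\ep(t)\|_{\ell_2}\le\xi(\ep)$ off $\Gamma$. Also $\E\xi^2\le C$ and $\xi(\one)\le C$.
\item[(b)] $|G^\ep(t)(x)|\le\pi_{j,t}(x)$ for $t\in\Gamma$ and $x\in c_{00}$, and $\|G^\ep(t)\|_{\ell_2}\le1$ off $\Gamma$.
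\item[(c)] $\|QF^\ep(0)-y^\ep\|\le\delta\xi(\ep)$ and $\dist(G^\ep(0),W^\perp)\le\delta$.
\item[(d)] $\E\langle G^\ep(0),F^\ep(0)\rangle\ge1/10$ and $\langle G^\one(0),F^\one(0)\rangle\ge1/10$.
\item[(e)] For $t\in\Gamma$,
$$\big(\E\, V(G^\one(t)\cdot F^\ep(t))^2\big)^{1/2}+\big(\E\,|G^\ep(t)(F^\one(t))|^2\big)^{1/2}\le Cn_j^{-1/3}.$$
\end{enumerate}
In particular, $\|F^\ep(0)\|\le\xi(\ep)$ and $\|G^\ep(0)\|_*\le1$.
\end{proposition}

\begin{proof}
Assume $\delta\le10^{-3}$, and put $k_1=1$. For $l=1,\dots,n_j$ proceed as follows. Let $N_l=4n_{k_l}^2$ and $\omega_l=(n_jN_l)^{-1}$. Choose $a_l$ beyond $M$ and beyond the blocks already chosen, with
\begin{equation}\label{far}
m_j2^{-a_l}\le\delta\omega_l.
\end{equation}
Take blocks $w_{l,1}<\dots<w_{l,N_l}$ of $(z_n)_{n\ge a_l}$ from Lemma \ref{james}, and put $w_l=\sum_sw_{l,s}$. Let $I_{l,s}$ be the union of the $J_n$ for $n$ between the first and last indices of $w_{l,s}$. Then choose $k_{l+1}$ as required for a $j$-frame. Let $H_l$ be the smallest interval containing $\bigcup_sI_{l,s}$, and let $R$ be the smallest interval containing all the $H_l$. Note that $\sum_{l,s}\omega_l=1$.

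Lemma \ref{local} associates a vector $v_{l,s}^\ep\in\CC^{I_{l,s}}$ with $w_{l,s}^\ep$, and a functional $g_l^\ep\in\CC^{H_l}$ with $w_l^\ep$. By (I2), choose
\begin{itemize}
\item a $\big(4m_j\omega_l\|w_{l,s}^\ep\|,\ 4\omega_l^{1/2}\|w_{l,s}^\ep\|\big)$-lift $F_{l,s}^\ep\in H^\infty(I_{l,s})$ of the vector $m_j^\gamma\omega_l^{1/p}v_{l,s}^\ep$;
\item an $\big(m_j^{-1},n_j^{-1/2}\big)$-lift $G_l^\ep\in H^\infty(H_l)$ of the functional $\frac14m_j^{-\gamma}n_j^{-1/p'}g_l^\ep$.
\end{itemize}
We make these choices so that the objects with index $l$ depend only on the signs in the support of $w_l$, and change sign when all those signs are reversed. Put $F_l^\ep=\sum_sF_{l,s}^\ep$ and
$$F^\ep=\sum_lF_l^\ep,\quad G^\ep=\sum_lG_l^\ep,\quad y=m_j^\gamma\sum_l\omega_l^{1/p}w_l,\quad\xi(\ep)=16\Big(\sum_{l,s}\omega_l\|w_{l,s}^\ep\|^2\Big)^{1/2}.$$
The bounds on the lifts give (b) and the first sentence of (a). Together with Lemma \ref{frame}, these give $\|F^\ep(0)\|\le\xi(\ep)$ and $\|G^\ep(0)\|_*\le1$. Kahane's inequality gives $\E\xi^2\le512$. Lemma \ref{local} and \eqref{far} give (c).

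Next, put
$$h(\ep)=\langle G^\ep(0),F^\ep(0)\rangle=\frac1{4n_j}\sum_lN_l^{-1/p}\sum_s\langle g_l^\ep,v_{l,s}^\ep\rangle.$$
By \eqref{pair} and \eqref{far}, the inner sum has expectation at least $\E\|w_l^\ep\|-6\delta$. Hence $\E h\ge\frac14(\frac12-6\delta)\ge\frac19$. Since $|h|\le\xi$, the event $\{\xi>10^5\}$ contributes at most $512/10^5<1/90$ to $\E h$. So there are signs $\eta$ with $\xi(\eta)\le10^5$ and $h(\eta)\ge1/10$. Replace $y$ and the $w_{l,s}$ by $y^\eta$ and the $w_{l,s}^\eta$, and accordingly replace $\ep$ by $\ep\eta$ in all the other objects. This preserves what has been proved, and completes (a) and (d).

For (e), fix $t\in\Gamma$ and signs $\ep,\ep'$, and put $u_l=G_l^{\ep'}(t)\cdot F_l^\ep(t)$. By Proposition \ref{basic}(c),
$$V(u_l)\le C\omega_l\sum_s\|w_{l,s}^\ep\|\le Cn_j^{-1/2}\Big(\sum_s\omega_l\|w_{l,s}^\ep\|^2\Big)^{1/2}.$$
Let $(\theta_l)$ be further independent signs. Lemma \ref{var} and H\"older's inequality give
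\begin{equation}\label{orth}
\Big(\E_\theta V\Big(\sum_l\theta_lu_l\Big)^2\Big)^{1/2}\le Kn_j^{1/6}\Big(\sum_lV(u_l)^2\Big)^{1/2}\le Cn_j^{-1/3}\xi(\ep).
\end{equation}
Suppose that one of $\ep,\ep'$ equals $\one$ and the other is random. Then the $u_l$ are independent and symmetric, so $\sum_l\theta_lu_l$ has the same distribution as $G^{\ep'}(t)\cdot F^\ep(t)$. Now (e) follows from \eqref{orth}, (a) and the inequality $|f(x)|\le V(f\cdot x)$.
\end{proof}

\section{RUC, RUD and unconditional sequences}\label{s5}

Both main results will follow from the next one.

\begin{theorem}\label{core}
Let $Z$ be the quotient of $X_{p,\vartheta}$ by a closed real subspace.
\begin{enumerate}
\item No basic sequence in $Z$ is RUD.
\item If $\vartheta=0$, no basic sequence in $Z$ is RUC.
\end{enumerate}
In both cases the inequality already fails for real coefficients.
\end{theorem}

\begin{proof}
Both properties are preserved by normalizing and by passing to subsequences. So we may consider a sequence $(z_n)$ as in Section \ref{s4}. Fix a large odd $j$, and write $m=m_j$, $n=n_j$ and $\delta=n^{-2}$.

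We construct a $j$-chain recursively. Given $\lambda_1,\dots,\lambda_{i-1}$, apply Proposition \ref{random} with the even number $j_i=\sigma(j,\lambda_1,\dots,\lambda_{i-1})$, with $\delta$, and with $M$ beyond all previous blocks and intervals. This gives $y_i$, $R_i$, a $j_i$-frame, $F_i^\ep$, $G_i^\ep$ and $\xi_i$. Define a gauge $\mu_i$ on $R_i$ by
$$\mu_{i,t}(x)=\begin{cases}V(G_i^\one(t)\cdot x)&\text{for part (1)},\\[1mm]
\displaystyle\inf_{\zeta\in\CC}\big(|\zeta|/m+\|x-\zeta F_i^\one(t)\|_{\ell_1}\big)&\text{for part (2)}.\end{cases}$$
In both cases $\mu_{i,t}$ is stable. In part (2), this is where $\vartheta=0$ is used. Choose $\nu_i\in\mathcal D_{R_i}$ such that $\Delta_i(t)=\Delta_t(\mu_i,\nu_i)$ satisfies $\M\Delta_i\le\delta/\#R_i$, and put $\lambda_i=(R_i,\nu_i)$. After $n$ steps, let
$$y=\sum_iy_i,\qquad F^\ep=\sum_iF_i^\ep,\qquad G^\ep=\sum_iG_i^\ep,\qquad\Xi=\Big(\frac1n\sum_i\xi_i^2\Big)^{1/2}.$$
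Then $\E\,\Xi^2\le C$ and $\Xi(\one)\le C$. Also $n_{j_i}\ge m_{j+1}^3=(mn)^3$, so the bound in Proposition \ref{random}(e) is at most $C/(mn)$. We first prove three estimates common to both parts.

\smallskip
\emph{The vectors.} Apply Lemma \ref{chain} with $\rho_i=\mu_{i,t}+\Delta_i(t)\|\cdot\|_{\ell_\infty}$ and average over $\Gamma$. The terms containing $\Delta_i$ contribute at most $\delta\sum_i\xi_i\le\Xi$. Thus
\begin{equation}\label{vec}
\M\|F^\ep(t)\|_t\le\frac1m\sum_i\M\,\mu_{i,t}(F_i^\ep(t))+\frac{4n}{m^2}\,\Xi(\ep),
\end{equation}
while $\|F^\ep(t)\|_{\ell_2}\le\sqrt n\,\Xi(\ep)$ off $\Gamma$.

\smallskip
\emph{The functionals.} Fix $t\in\Gamma$ and write $\pi=\pi_{j_i,t}$. In the infimum defining $(\pi\wedge\nu_{i,t})(x)$, for $x\in\CC^{R_i}$, we may assume $\pi(x')\le\pi(x)$. Then $\|x'\|_{\ell_\infty}\le m_{j_i}\pi(x')\le\|x\|_{\ell_1}$, so $\|x-x'\|_{\ell_\infty}\le2\,\#R_i\,\|x\|_{\ell_\infty}$. Consequently
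$$(\pi\wedge\mu_{i,t})(x)\le(\pi\wedge\nu_{i,t})(x)+2\,\#R_i\,\Delta_i(t)\|x\|_{\ell_\infty}.$$
Suppose that $\beta\ge1$ and that
\begin{equation}\label{dom}
|G_i^\ep(t)(x)|\le\beta\mu_{i,t}(x)\qquad(i\le n,\ x\in\CC^{R_i}).
\end{equation}
By Proposition \ref{random}(b), $G_i^\ep(t)$ is then dominated by $\beta(\pi\wedge\mu_{i,t})$. Summing over $i$, and using \eqref{odd} and $\tau_{j,t}\le\|\cdot\|_t$, we get
\begin{equation}\label{fun}
\|G^\ep(t)\|_t^*\le\beta\kappa(t),\qquad\text{where }\kappa(t)=m+2\sum_i\#R_i\,\Delta_i(t).
\end{equation}
Here $\M\kappa\le2m$. Off $\Gamma$ we always have $\|G^\ep(t)\|_{\ell_2}\le\sqrt n$.

\smallskip
\emph{Passing to the quotient.} By Proposition \ref{random}(c), we have $\|QF^\ep(0)-y^\ep\|\le\Xi(\ep)/n$, and $G^\ep(0)$ is within $1/n$ of an element of $W^\perp$. Since $\|F^\ep(0)\|\le n\Xi(\ep)$ and $\|G^\ep(0)\|_*\le n$, it follows that
\begin{gather}
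\|y^\ep\|\le\|F^\ep(0)\|+\Xi(\ep),\label{up}\\
\langle G^\ep(0),F^\ep(0)\rangle\le(\|G^\ep(0)\|_*+1)\|y^\ep\|+3\Xi(\ep).\label{low}
\end{gather}
By Proposition \ref{random}(d), the left side of \eqref{low} is at least $n/10$, both in expectation and at $\ep=\one$.

\smallskip
(1): By Proposition \ref{random}(e), $\E\mu_{i,t}(F_i^\ep(t))\le C/(mn)$. So \eqref{vec} gives $\E\,\M\|F^\ep(t)\|_t\le Cn/m^2$. By (I1), H\"older's inequality and \eqref{up},
$$\E\|y^\ep\|\le C(n/m^2)^\gamma n^{(1-\gamma)/2}=Cn^{1/p}m^{-2\gamma}.$$
On the other hand, \eqref{dom} holds for $\ep=\one$ with $\beta=1$. So \eqref{fun} and (I1) give $\|G^\one(0)\|_*\le2m^\gamma n^{1/p'}$. For large $j$, \eqref{low} yields
$$\|y\|\ge C^{-1}n^{1/p}m^{-\gamma}.$$
Hence $\|y\|\ge C^{-1}m_j^\gamma\,\E\|y^\ep\|$. As $j$ is arbitrarily large, the sequence is not RUD.

\smallskip
(2): Now $\mu_{i,t}(F_i^\one(t))\le1/m$. So \eqref{vec}, (I1) and \eqref{up} give
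$$\|y\|\le Cn^{1/p}m^{-2\gamma}.$$
Since $G_i^\ep(t)$ is dominated by the $\ell_1$ norm, \eqref{dom} holds for every $\ep$ with
$$\beta(\ep,t)=1+m\sum_i|G_i^\ep(t)(F_i^\one(t))|.$$
By Proposition \ref{random}(e), $(\E\beta(\ep,t)^2)^{1/2}\le C$. Then \eqref{fun} and Minkowski's inequality give $(\E(\M\|G^\ep(t)\|_t^*)^2)^{1/2}\le Cm$. By (I1) and Jensen's inequality,
$$\big(\E\|G^\ep(0)\|_*^2\big)^{1/2}\le Cm^\gamma n^{1/p'}.$$
Take expectations in \eqref{low}, and apply the Cauchy--Schwarz and Kahane inequalities. For large $j$ we obtain
$$\E\|y^\ep\|\ge C^{-1}n^{1/p}m^{-\gamma}.$$
Hence $\E\|y^\ep\|\ge C^{-1}m_j^\gamma\|y\|$, and the sequence is not RUC.
\end{proof}

In the remaining statements the scalars may be real or complex. In the real case, $X_{p,\vartheta}$ is to be replaced by the closed real span of $(e_n)$. This subspace inherits (a) and (c) of Proposition \ref{space}, and its quotients are subspaces of the quotients in Theorem \ref{core}.

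\subsection{A space without RUC or RUD sequences}

The next theorem does not assume that the sequences are basic. So it also covers the biorthogonal RUC systems of \cite{BKPS}.

\begin{theorem}\label{main}
For every $1<p<2$ there is an infinite-dimensional, $p$-uniformly smooth and $p'$-uniformly convex Banach space $X$ with a basis such that no infinite sequence of non-zero vectors in $X$, or in a quotient of $X$, is RUC or RUD.
\end{theorem}

\begin{proof}
Let $X=X_{p,0}$. Suppose that $(z_n)$ is a normalized $D$-RUC or $D$-RUD sequence in a quotient, which we regard as a real space. By reflexivity we may assume that $z_n=z+u_n$, with $(u_n)$ weakly null. If $z=0$, there is a basic subsequence, contrary to Theorem \ref{core}. So we may assume that some functional $\phi$ satisfies $\langle\phi,z_n\rangle\ge1$ for all $n$. Then $\|\sum_{n\le d}z_n\|\ge d/\|\phi\|$. The quotient has type $p$, so this excludes \eqref{rud}.

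Thus $(z_n)$ is $D$-RUC. In particular $\|u_n-u_k\|\ge1/D$ for $n\ne k$, so $(u_n)$ has a basic subsequence. Let $a_1,\dots,a_d$ be real. Khintchine's inequality gives $\E|\sum\ep_na_n|\le\sqrt2\|\phi\|\,\E\|\sum\ep_na_nz_n\|$, and hence
$$\E\Big\|\sum_{n\le d}\ep_na_nu_n\Big\|\le\big(1+\sqrt2\|\phi\|\big)\,\E\Big\|\sum_{n\le d}\ep_na_nz_n\Big\|.$$
Let $u=\sum_{k>d}b_ku_k$ be a finite convex combination, and put $a=\sum_{n\le d}a_n$. Applying \eqref{ruc} to $\sum_{n\le d}a_nz_n-a\sum_{k>d}b_kz_k$, we get
$$\E\Big\|\sum_{n\le d}\ep_na_nz_n\Big\|\le D\Big\|\sum_{n\le d}a_nu_n-au\Big\|.$$
By Mazur's theorem, $\|u\|$ can be made arbitrarily small. So $(u_n)$ is RUC, again contrary to Theorem \ref{core}.
\end{proof}

\subsection{RUC and RUD blocks without unconditional sequences}

\begin{theorem}\label{blocks}
For every $1<p<2$ and $\delta>0$ there is an infinite-dimensional, $p$-uniformly smooth and $p'$-uniformly convex Banach space $Y$ with a basis $(e_n)$ such that:
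\begin{enumerate}
\item every block sequence of $(e_n)$ is $(1+\delta)$-RUC, and no quotient of $Y$ contains a RUD basic sequence;
\item every block sequence of $(e_n^*)$ is $(1+\delta)$-RUD, and no quotient of $Y^*$ contains a RUC basic sequence.
\end{enumerate}
In particular, neither $Y$ nor $Y^*$ contains an unconditional basic sequence.
\end{theorem}

\begin{proof}
Increasing $p$ only strengthens the conclusion, so we may assume that $K^\gamma\le1+\delta$. Let $Y=X_{p,1/K}$. Then (1) follows from Proposition \ref{space}(c) and Theorem \ref{core}(1). The first half of (2) follows from Proposition \ref{dual}.

Suppose that a subspace $S$ of a quotient of $Y^*$ has a RUC basis. By Proposition \ref{dual}, $S^*$ contains a RUD basic sequence. By reflexivity, $S^*$ is a quotient of a subspace of $Y$, and hence a subspace of a quotient of $Y$. This contradicts (1).
\end{proof}

The type and cotype of our spaces can be as close to $2$ as we wish. However, the construction requires $\gamma>0$, and it does not decide the following question.

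\begin{problem}
Does every infinite-dimensional Banach space of type $2$ contain a RUC basic sequence? Does every one of cotype $2$ contain a RUD basic sequence?
\end{problem}

\end{document}
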